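\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A moving lemma for polynomial images of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semialgebraic set, polynomial image, convex set, points at infinity, moving lemma}
\subjclass[2020]{Primary 14P10; Secondary 52A20, 26C99}

\begin{abstract}
Gamboa asked in 1990 which semialgebraic sets are images of Euclidean spaces under polynomial maps. We answer this for all convex sets, for their complements, for domains cut out by inequalities with general leading forms, and for domains that are conical outside a ball. In the third case, the answer is a converse to the connectedness theorem of Fernando and Ueno. The proofs rest on a moving lemma that turns a semialgebraic family of polynomial half-lines into a single polynomial map.
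\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A subset $S\subset\R^n$ is a \emph{polynomial image} if $S=f(\R^M)$ for some $M$ and some polynomial map $f:\R^M\to\R^n$. Such a set is semialgebraic by the Tarski--Seidenberg theorem. The inverse problem, of deciding which semialgebraic sets arise in this way, was posed by Gamboa \cite{Ga}. Its analogue for Nash maps was solved by Fernando \cite{Fe2}: the images are the sets that are \emph{connected by analytic paths}, i.e., in which any two points are joined by a real analytic path.

Polynomial maps are far more rigid. The one-dimensional polynomial images are classified in \cite{Fe1}. In higher dimension, the known families consist mostly of sets with piecewise linear boundary. They include the open quadrant and complements of finite sets \cite{FG}, convex polyhedra \cite{FGU}, and complements of convex polyhedra \cite{FU2}. These results come from explicit maps adapted to the linear faces.

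In this article we give a construction that does not depend on the shape of the boundary, and we use it to solve Gamboa's problem for four classes of sets in every dimension.

\subsection{The classification theorems}
A nonconstant polynomial on $\R^M$ is unbounded. For convex sets, this is the only obstruction, and it needs to be tested only on linear forms.

\begin{thm}\label{thm:convex}
A nonempty convex semialgebraic set $K\subset\R^n$ is a polynomial image if and only if every linear form that is bounded on $K$ is constant on $K$.
\end{thm}

Here $K$ need not be open or closed. For an $n$-dimensional polyhedron, the condition says that the recession cone has dimension $n$, and the theorem is due to Fernando, Gamboa and Ueno \cite{FGU}. In general, the condition allows the recession cone to be a single ray. It follows from Theorem \ref{thm:convex} that every nonempty convex semialgebraic cone is a polynomial image. For instance, the nonnegative forms of any given even degree in any number of variables admit a polynomial parametrization, although they are in general not sums of squares.

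The next result was proven for polyhedra by Fernando and Ueno \cite{FU2}.

\begin{thm}\label{thm:complement}
The complement of a convex semialgebraic subset of $\R^n$ is a polynomial image if and only if it is nonempty and connected.
\end{thm}

For other sets, there is an obstruction at infinity. For $S\subset\R^n$, let $S_\infty\subset\RP^{n-1}$ be the intersection of the closure of $S$ in $\RP^n$ with the hyperplane at infinity.

\begin{thm}[{\cite[Theorem 1.1]{FU1}}]\label{thm:FU}
If $S$ is the image of a nonconstant polynomial map $\R^M\to\R^n$, then $S_\infty$ is nonempty and connected.
\end{thm}

We show that the converse holds for general systems of inequalities. Let $g_1,\ldots,g_l$ be nonconstant polynomials on $\R^n$, with leading forms $G_1,\ldots,G_l$. We say that they are \emph{transverse at infinity} if, for each $u\in\R^n\setminus\{0\}$, the differentials at $u$ of those $G_i$ that vanish at $u$ are linearly independent. By Bertini's theorem, this holds for general leading forms of any given degrees. There is no condition on the lower terms.

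\begin{thm}\label{thm:generic}
Let $g_1,\ldots,g_l$ be transverse at infinity, and let $\Omega$ be a connected component of $\{g_1>0,\ldots,g_l>0\}$. Let $S$ be a semialgebraic set with $\Omega\subset S\subset\ov\Omega$. Then $S$ is a polynomial image if and only if $S_\infty$ is nonempty and connected.
\end{thm}

For example, $\{xy(x+y)>-1\}$ is a polynomial image, while $\{xy(x^2-y^2)>-1\}$ is not.

By a \emph{domain}, we mean a nonempty connected open semialgebraic subset of $\R^n$. Our last classification allows arbitrary singularities in $S_\infty$. Connectedness of $S_\infty$ is then no longer enough (see Example \ref{exm:triangles}).

\begin{thm}\label{thm:conical}
Let $\Omega$ be a domain that coincides with an open cone outside a ball. Let $S$ be a semialgebraic set with $\Omega\subset S\subset\ov\Omega$. Then $S$ is a polynomial image if and only if $S_\infty$ is nonempty and connected by analytic paths.
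\end{thm}

In particular, the complement of an arbitrary compact semialgebraic set is a polynomial image as soon as it is connected.

\subsection{The moving lemma}
All our maps are produced by the following result.

\begin{thm}[The moving lemma]\label{thm:moving}
Let $\Omega\subset\R^n$ be open and semialgebraic, let $A\subset\R^m$ be semialgebraic, and let $F:\R^m\times\R\to\R^n$ be a polynomial map. Suppose the following.
\begin{enumerate}
\item $F(a,t)\in\Omega$ for all $a\in A$ and $t>0$.
\item There is a polynomial $L$ such that $F(a,t)\in\Omega$ for all $a\in\R^m$ and $t\ge L(a)$.
\end{enumerate}
Then there is a polynomial map $\Phi:\R^M\to\R^n$, for some $M$, with
\[
F(A\times\{0\})\ \subset\ \Phi(\R^M)\ \subset\ F(A\times\{0\})\cup\Omega .
\]
\end{thm}

The parameter set $A$ is arbitrary. It may be disconnected, and its Zariski closure need not be unirational.

\subsection{Outline of proofs and remarks}
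We prove the moving lemma in \S\ref{sec:moving}. We write $A$ as the image of a smooth algebraic set $Z\subset\R^M$. Each point of $\R^M$ is retracted to $Z$ up to an error of high order, and is then moved along its curve for a time that vanishes only on $Z$. Near $Z$, this motion outweighs the error. Far from $Z$, the time is so large that condition (2) applies. The elimination of inequalities used here goes back to Motzkin \cite{Mo}, and a refinement of it is a key tool in \cite{FGU}. Theorem \ref{thm:convex} follows in \S\ref{sec:convex}.

For the other theorems, we join every point of $\ov\Omega$ to one fixed direction at infinity by a polynomial half-line in $\Omega$. For a single point, this is an exercise in approximation. The difficulty is to bound the degree. A half-line that starts far out in one end of $\Omega$ may have to return, find its way through the bounded part of $\Omega$, and leave through another end. In \S\ref{sec:links}, we describe such passages at large scale. In \S\ref{sec:escape}, we realize them by curves of fixed degree. The theorems are assembled in \S\ref{sec:main}.

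We point out two limitations. We do not settle Gamboa's problem for arbitrary semialgebraic sets; in particular, sets with disconnected interior are not treated. We also make no attempt to minimize $M$, whereas \cite{FGU} and \cite{FU2} obtain maps from $\R^n$ itself for polyhedra and their complements.

\subsection{Conventions}
We assume $n\ge1$, except in \S\ref{sec:convex}, where $n=0$ is allowed. Closures are taken in the Euclidean topology. A \emph{polynomial curve} is a polynomial map $\R\to\R^n$. Convergence of polynomial curves of bounded degree means convergence of their coefficients. A cone is a set stable under multiplication by positive numbers. An open cone is understood not to contain $0$. For $E\subset\R^n$, we write $[E]$ for the image of $E\setminus\{0\}$ in $\RP^{n-1}$.

We use the basic theory of semialgebraic sets from \cite{BCR}, and in particular the following growth estimates \cite[Propositions 2.6.1, 2.6.2]{BCR}.
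\begin{enumerate}
\item[(G1)] A semialgebraic function $\psi$ on a half-line $(a,\infty)$ satisfies $|\psi(x)|<x^N$ for some integer $N\ge1$ and all large $x$. Hence a positive semialgebraic function $\psi$ on $(0,a)$ satisfies $\psi(s)>s^N$ for some $N\ge1$ and all small $s$.
\item[(G2)] A continuous semialgebraic function $\psi$ on a closed semialgebraic set satisfies $|\psi(x)|\le c(1+|x|^2)^\mu$ for some $c>0$ and some integer $\mu\ge1$.
\end{enumerate}

\section{The moving lemma}\label{sec:moving}

We first present an arbitrary semialgebraic set by an algebraic set that admits approximate polynomial retractions. We then prove Theorem \ref{thm:moving}.

\subsection{A presentation of semialgebraic sets}

\begin{lem}\label{lem:presentation}
Let $A\subset\R^m$ be semialgebraic. There are a polynomial map $\pi:\R^M\to\R^m$ and a polynomial $P\ge0$ on $\R^M$, with zero set $Z$, having the following properties.
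\begin{enumerate}
\item $\pi(Z)=A$.
\item For each integer $\nu\ge1$, there are a polynomial map $\rho:\R^M\to\R^M$ and a polynomial $H\ge0$ such that $\rho$ is the identity on $Z$ and $P\circ\rho\le P^\nu H$ on $\R^M$.
\end{enumerate}
\end{lem}

\begin{proof}
If $A$ is empty, take $P=1$. Otherwise, $A$ is a finite union of sets of the form $\{f=0,\ f_1>0,\ldots,f_j>0\}$. Such a set is the projection of the real locus of the affine scheme
\[
\{f=0,\ f_1u_1^2=1,\ldots,f_ju_j^2=1\}.
\]
By generic smoothness and noetherian induction, the underlying reduced scheme has a finite partition into smooth affine locally closed subschemes. Let $\mathcal Z$ be the disjoint union of all the pieces so obtained. It is a smooth affine $\R$-scheme with a morphism to $\mathbb A^m$ that maps $\mathcal Z(\R)$ onto $A$.

Write $\mathcal Z=\operatorname{Spec}\R[z_1,\ldots,z_M]/I$ with $I=(q_1,\ldots,q_r)$. Extend the morphism to a polynomial map $\pi$, and put $P=\sum_j q_j^2$. Then (1) holds.

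Since $\R[z]/I$ is smooth over $\R$, the surjection $\R[z]/I^\nu\to\R[z]/I$, whose kernel is nilpotent, has an $\R$-algebra section $\sigma$. Let $\rho_i\in\R[z]$ represent $\sigma(z_i\bmod I)$, and put $\rho=(\rho_1,\ldots,\rho_M)$. We have $\rho_i\equiv z_i$ modulo $I$, so $\rho$ is the identity on $Z$. We also have $q_j\circ\rho\in I^\nu$, so $P\circ\rho\in I^{2\nu}$. Write
\[
P\circ\rho=\sum_\alpha u_\alpha q_\alpha,
\]
where $u_\alpha\in\R[z]$ and each $q_\alpha$ is a product of $2\nu$ of the $q_j$. As $|q_\alpha|\le P^\nu$, the polynomial $H=\sum_\alpha(1+u_\alpha^2)$ satisfies (2).
\end{proof}

\subsection{The proof of the moving lemma}

\begin{proof}[Proof of Theorem \ref{thm:moving}]
Take $\pi$, $P$ and $Z$ as in Lemma \ref{lem:presentation}, and put
\[
E=\{(w,t)\in\R^M\times(0,\infty)\mid F(\pi(w),t)\notin\Omega\}.
\]

\textbf{Claim.} \emph{There are an integer $\nu\ge1$ and a polynomial $Q>0$ such that}
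\begin{equation}\label{eqn:bad}
t^\nu\le P(w)Q(w)\quad\text{for all }(w,t)\in E.
\end{equation}

By hypothesis (1), we have $P(w)>0$ on $E$. Since $\Omega$ is open, the set of points $(w,t,1/t)$ with $(w,t)\in E$ is closed in $\R^{M+2}$. So (G2) gives
\[
1/P(w)\le c\,(1+|w|^2+t^2+t^{-2})^\mu\quad\text{on }E.
\]
By hypothesis (2), we have $0<t<\Lambda(w)$ on $E$, where $\Lambda=L\circ\pi$. Multiplying the last inequality by $t^{2\mu}P(w)$, we get the Claim with $\nu=2\mu$ and
\[
Q=c\,\bigl(1+\Lambda^2(1+|w|^2+\Lambda^2)\bigr)^\mu .
\]

Now choose $\rho$ and $H$ for this $\nu$, and define
\[
\tau(z)=P(z)\bigl(1+H(z)Q(\rho(z))\bigr),\qquad \Phi(z)=F\bigl(\pi(\rho(z)),\tau(z)\bigr).
\]
For $z\in Z$, we have $\Phi(z)=F(\pi(z),0)$. Thus $\Phi(Z)=F(A\times\{0\})$. For $z\notin Z$, we have $\tau(z)>0$ and
\[
\tau(z)^\nu>P(z)^\nu H(z)Q(\rho(z))\ge P(\rho(z))Q(\rho(z)).
\]
By \eqref{eqn:bad}, the point $(\rho(z),\tau(z))$ is not in $E$. This means that $\Phi(z)\in\Omega$.
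\end{proof}

\section{The convex case}\label{sec:convex}

For a convex set, the family $F$ can be written down once we have a curve that runs deep enough inside the set.

\begin{lem}\label{lem:deep}
Let $\Omega\subset\R^n$ be a convex domain on which no nonzero linear form is bounded. Then there is a polynomial curve $V$ such that
\[
sV(r)+v\in\Omega\quad\text{whenever } r\ge2,\ \ 1\le s\le r,\ \ |v|\le r.
\]
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $n\ge1$, the set $\Omega$ is unbounded, open and convex. Hence $\Omega+\R_{\ge0}e\subset\Omega$ for some unit vector $e$ (see \cite[\S8]{Ro}). Choose orthonormal coordinates in which $e$ is the last basis vector. The projection $\Omega'\subset\R^{n-1}$ of $\Omega$ satisfies the hypothesis. Let $V'$ be a curve as in the lemma for $\Omega'$.

For $x\in\Omega'$, put $\psi(x)=\inf\{h\ge0\mid(x,h)\in\Omega\}$. Then $(x,h)\in\Omega$ for all $h>\psi(x)$. The function $\psi$ is semialgebraic, and it is locally bounded because $\Omega$ is open. For $r\ge2$, the set
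\[
E_r=\{sV'(r')+v'\mid 2\le r'\le r,\ 1\le s\le r',\ |v'|\le r'\}
\]
is a compact subset of $\Omega'$. So $\sup_{E_r}\psi$ is a finite nondecreasing semialgebraic function of $r$. By (G1), it is less than $r^N$ for all $r\ge2$, if $N$ is large.

Put $V(r)=(V'(r),r^N+r)$. For $r,s,v$ as in the statement, the point $sV(r)+v$ lies over $E_r$ and has last coordinate at least $r^N$. It therefore lies in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
If $K=f(\R^M)$ and a linear form $\lambda$ is bounded on $K$, then the polynomial $\lambda\circ f$ is bounded, hence constant.

For the converse, we replace $\R^n$ by the affine hull of $K$. The interior $\Omega$ of $K$ is then a convex domain with $K\subset\ov\Omega$, and Lemma \ref{lem:deep} applies to it. For $y\in\R^n$, put
\[
F(y,t)=y+tV(r),\qquad\text{where } r=2+t+|y|^2 .
\]
For $t\ge0$, we have $r\ge\max\{2,t,|y|\}$. Hence $F(y,t)\in\Omega$ for all $y\in\R^n$ and $t\ge1$. If $y\in K$ and $0<t<1$, then
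\[
F(y,t)=(1-t)y+t\,(y+V(r))
\]
lies strictly between a point of $\ov\Omega$ and a point of $\Omega$, so it lies in $\Omega$. Theorem \ref{thm:moving}, with $A=K$ and $L=1$, now gives a polynomial map with image $K$.
\end{proof}

\section{Links in open cones}\label{sec:links}

This section describes how a polynomial curve can pass between the components of an open cone. We also prove the approximation lemma needed to string several such passages together.

\subsection{Links}
Let $C\subset\R^n$ be a nonempty open semialgebraic cone. It has finitely many connected components, each of which is a cone. Its boundary is a semialgebraic cone of dimension less than $n$. So there is a nonzero homogeneous polynomial $G$ of positive degree that vanishes on this boundary. We call $G$ a \emph{boundary form} of $C$. A connected set on which $G$ has no zero is either contained in a component of $C$ or disjoint from $C$.

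\begin{defn}
Let $C_1$ and $C_2$ be components of $C$, possibly equal. A \emph{link} from $C_1$ to $C_2$ is a polynomial curve $a$ such that $a(s)\in C_1$ for small $s<0$ and $a(s)\in C_2$ for small $s>0$. We say that $C$ is \emph{linked} if any two of its components are joined by a finite chain of links.
\end{defn}

There is no condition on $a(0)$. Replacing $s$ by $-s$ reverses a link. If $-v\in C_1$ and $v\in C_2$, then $s\mapsto sv$ is a link from $C_1$ to $C_2$.

\begin{lem}\label{lem:link}
Let $G$ be a boundary form of $C$, and let $\alpha:(\R,0)\to\R^n$ be an analytic germ with $G\circ\alpha\not\equiv0$. Suppose that, for some signs $\epsilon_1,\epsilon_2$, we have $\epsilon_1\alpha(s)\in C_1$ for small $s<0$ and $\epsilon_2\alpha(s)\in C_2$ for small $s>0$. Then there is a link $a$ from $C_1$ to $C_2$. If $\epsilon_1=\epsilon_2=1$, we may take $a(0)=\alpha(0)$.
\end{lem}

\begin{proof}
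Replace $\alpha(s)$ by $\epsilon_2\alpha(s)$ if the signs agree, and by $\epsilon_2s\alpha(s)$ if they differ. We may thus assume that both signs are $1$. Let $N$ be the order of vanishing of $G\circ\alpha$, and let $a$ be the Taylor polynomial of $\alpha$ of degree $N$. Then $a(s)-\alpha(s)=O(s^{N+1})$. Since $G$ is locally Lipschitz, it has no zero on the segment from $\alpha(s)$ to $a(s)$ for small $s\ne0$. So these two points lie in the same component of $C$.
\end{proof}

\subsection{Steering a polynomial curve}
Polynomial paths with prescribed jets inside semialgebraic sets are used on compact intervals in \cite{FU3}. We need a version that also controls the curve as $t\to\infty$.

\begin{lem}\label{lem:steer}
Let $O\subset\R^n$ be open and semialgebraic, and let $O_0,\ldots,O_m$ be components of $O$, not necessarily distinct. Let $b_0,\ldots,b_m$ be polynomial curves such that $b_i(s)\in O_i$ for small $s>0$ and, if $i\ge1$, $b_i(s)\in O_{i-1}$ for small $s<0$. Suppose that $x_0+D\subset O_m$ for a point $x_0$ and an open convex cone $D$, and let $e\in D$.

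Then, for each integer $J\ge0$, there is a polynomial curve $p$ with the following properties.
\begin{enumerate}
\item $p(i+s)\equiv b_i(s)$ modulo $s^{J+1}$, for $0\le i\le m$.
\item $p(t)\in O$ for all $t\in[0,\infty)\setminus\{0,\ldots,m\}$.
\item $\deg p\ge(m+1)(J+1)$, and the leading coefficient of $p$ is a positive multiple of $e$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $O_i$ are path connected. So there is a continuous map $\varphi:[0,\infty)\to\R^n$ that equals $b_i(t-i)$ near $t=i$, lies in $O$ for $t\notin\{0,\ldots,m\}$, and equals $x_0+e$ for $t\ge m+1$.

Put $T=m+2$ and $\delta(t)=\min\{1,\dist(\varphi(t),\R^n\setminus O)\}$. By (G1), there is an even integer $\nu>J$ such that $\delta(t)>|t-i|^\nu$ for $t\ne i$ near $i$, for every $i$. Put $w(t)=\prod_{i=0}^m(t-i)^\nu$. We can then choose $\eps>0$ so that
\begin{enumerate}
\item[(a)] $2\eps w(t)<\delta(t)$ for $t\in[0,T+1]\setminus\{0,\ldots,m\}$, and
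\item[(b)] the closed ball of radius $\eps w(t)$ about $e$ lies in $D$ for $t\in[T-1,T+1]$.
\end{enumerate}

Let $q$ be a polynomial curve with $q(i+s)\equiv b_i(s)$ modulo $s^\nu$ for all $i$. The quotient $(\varphi-q)/w$ extends continuously to $[0,T+1]$. By the Weierstrass theorem, there is a polynomial curve $g$ within $\eps$ of it on this interval. Then $p_0=q+wg$ satisfies $|p_0-\varphi|\le\eps w$ there. Put
\[
p(t)=p_0(t)+w(t)\,(t/T)^k e .
\]
Property (1) holds for every $k$, and (3) holds for large $k$.

We check (2) for large $k$. On $[0,T-1]$, we have $|p-\varphi|\le2\eps w$, so (a) applies. On $[T-1,T+1]$, we have $p_0(t)\in x_0+D$ by (b), and adding a positive multiple of $e$ preserves $x_0+D$. On $[T+1,\infty)$, we have $w\ge1$, and $|p_0(t)-x_0|(T/t)^k$ tends uniformly to $0$ as $k\to\infty$. So $p(t)-x_0$ is a positive multiple of a vector close to $e$, and it lies in $D$.
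\end{proof}

\subsection{Links and analytic paths}

\begin{prop}\label{prop:linked}
A nonempty open semialgebraic cone $C$ is linked if and only if the closure of $[C]$ in $\RP^{n-1}$ is connected by analytic paths.
\end{prop}

\begin{proof}
Note that this closure is $[\ov C]$. Let $G$ be a boundary form of $C$.

$(\Rightarrow)$ Let $x\in\ov C$ be nonzero. The curve selection lemma \cite[Proposition 8.1.13]{BCR} gives an analytic germ $\alpha$ with $\alpha(0)=x$ and $\alpha(s)\in C\cap\{G\ne0\}$ for small $s>0$. Applying Lemma \ref{lem:link} to $\alpha(s^2)$, we get a link from some component to itself whose value at $0$ is $x$.

Given two nonzero points $x,x'\in\ov C$, we thus have a chain of links $b_0,\ldots,b_m$, with $m\ge1$, such that $b_0(0)=x$ and $b_m(0)=x'$. Apply Lemma \ref{lem:steer} with $O=C$, $x_0=0$, $J=0$, and a small cone $D$ in the last component. Dividing the resulting curve by the greatest common divisor of its coordinates, we obtain an analytic path $[0,m]\to[\ov C]$ from $[x]$ to $[x']$.

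$(\Leftarrow)$ Let $C_1,C_2$ be components of $C$. Choose unit vectors $x_i\in C_i$ with $G(x_i)\ne0$. Lift an analytic path in $[\ov C]$ from $[x_1]$ to $[x_2]$ to an analytic path $\alpha$ on the unit sphere. The function $G\circ\alpha$ has finitely many zeros. On each of the complementary intervals, we can choose a sign $\epsilon$ such that $\epsilon\alpha$ stays in one component of $C$. By Lemma \ref{lem:link}, the components chosen for adjacent intervals are joined by a link. The first chosen component contains $x_1$ or $-x_1$, so it equals $C_1$ or is joined to it by a link. The same holds for the last one and $C_2$.
\end{proof}

\section{Escape curves of bounded degree}\label{sec:escape}

We now construct the families of half-lines to which the moving lemma will be applied. The main result of this section is Proposition \ref{prop:escape}.

\subsection{The Set-up}\label{sec:setup}
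Let $\Omega\subset\R^n$ be a domain. Let $C(\Omega)$ be the set of nonzero vectors that have a neighborhood $W$ with $rW\subset\Omega$ for all large $r$. This is an open semialgebraic cone. If $E\subset C(\Omega)$ is compact, then $rE\subset\Omega$ for all large $r$.

Suppose that $C(\Omega)$ is nonempty, and fix $e\in C(\Omega)$. Choose an open ball $W_e$ centered at $e$, with $0\notin W_e$, and a number $r_0\ge1$ such that $rW_e\subset\Omega$ for $r\ge r_0$. Put
\[
D=\R_{>0}W_e,\qquad x_0=r_0e .
\]
Then $D$ is an open convex cone contained in $C(\Omega)$. Since $r_0e+rW_e\subset(r_0+r)W_e$ for $r>0$, we have
\begin{equation}\label{eqn:tail}
R(x_0+D)\ \subset\ x_0+D\ \subset\ \Omega\cap C(\Omega)\qquad\text{for all }R\ge1.
\end{equation}

\begin{defn}\label{defn:accessible}
A domain $\Omega$ is \emph{accessible} if there are $c>0$ and an integer $d\ge1$ with the following property. For each $y\in\ov\Omega$, there are $R\ge1$ and a polynomial curve $h$ of degree at most $d$ such that $Rh(0)=y$, $|h|\le1$ on $[0,1]$, and
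\[
R\,(h(t)+v)\in\Omega\quad\text{whenever } 0<t\le1,\ \ |v|\le ct^d .
\]
\end{defn}

This is a scaled version of the uniformly polynomially cuspidal sets of Paw\l ucki and Ple\'sniak. We use their theorem in the following form.

\begin{thm}[{\cite[\S6]{PP}}]\label{thm:PP}
Let $O\subset\R^n$ be a bounded open semialgebraic set. There are $c>0$ and an integer $d\ge1$ such that each $y\in\ov O$ is the value at $0$ of a polynomial curve $h$ of degree at most $d$ with $\dist(h(t),\R^n\setminus O)\ge ct^d$ for $0\le t\le1$.
\end{thm}

Applied to $\Omega\cap\{|x|<R\}$ for a fixed $R\ge1$, this gives the condition of Definition \ref{defn:accessible} for all $y\in\ov\Omega$ with $|y|<R$. The condition is preserved when we decrease $c$ or increase $d$. Hence accessibility needs to be checked only for large $|y|$.

\subsection{Passing from one end to another}
Let $a$ be a link in $C(\Omega)$, and let $k$ be a positive even integer. Then $s^ka(s)$ is a link between the same components, and it passes through the origin. Its dilation by a large factor $R$ may leave $\Omega$ near $s=0$. We show that this can be repaired by a small perturbation whose degree does not depend on $R$.

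\begin{lem}\label{lem:crossing}
Let $a$ be a link in $C(\Omega)$. There are a positive even integer $k$, an integer $J\ge1$, a number $s_1>0$, and polynomial curves $b_R$ of bounded degree, indexed by $R\ge1$, with the following properties.
\begin{enumerate}
\item $b_R(s)$ converges to $s^ka(s)$ as $R\to\infty$.
\item For all large $R$, we have $R\,(b_R(s)+v)\in\Omega$ whenever $|s|\le s_1$ and $|v|\le|s|^J$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{A region along the link.}
For small $\sigma\ne0$, consider the supremum of the numbers $\eps\in(0,1]$ such that $r(a(\sigma)+v)\in\Omega$ for all $|v|\le\eps$ and $r\ge1/\eps$. It is positive because $a(\sigma)\in C(\Omega)$, and it is a semialgebraic function of $\sigma$. By (G1), there are $N\ge1$ and $\sigma_1\in(0,1]$ such that
\begin{equation}\label{eqn:region}
r\,(a(\sigma)+v)\in\Omega\quad\text{whenever } 0<|\sigma|\le\sigma_1,\ \ |v|\le|\sigma|^N,\ \ r\ge|\sigma|^{-N}.
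\end{equation}

\textbf{Step 2.} \emph{A curve through the bounded part of $\Omega$.}
Put $T=1+2/\sigma_1$, $r_1=(T+1)^N$ and $I=[-T-1,T+1]$. By \eqref{eqn:region}, the point $\varphi(\tau)=r_1a(1/\tau)$ lies in $\Omega$ for $T-1\le|\tau|\le T+1$. Since $\Omega$ is connected, $\varphi$ extends to a continuous map $I\to\Omega$. Choose a polynomial curve $p$ with $p(I)\subset\Omega$ and $|p-\varphi|\le1$ on $I$.

For an even integer $k>\max\{\deg a,\deg p\}$, consider the polynomial curve
\[
\ell(\tau)=p(\tau)+(\tau/T)^k\,a(1/\tau).
\]
As $k\to\infty$, the second term tends uniformly to $0$ for $|\tau|\le T-1$. We fix $k$ so large that $\ell(\tau)\in\Omega$ for $|\tau|\le T-1$, and that
\begin{equation}\label{eqn:dominate}
(\tau/T)^k\ \ge\ |\tau|^N\max\{1,|p(\tau)|\}\qquad\text{for }|\tau|\ge T+1.
\end{equation}
For $T-1\le|\tau|\le T+1$, we can write $\ell(\tau)=r(a(1/\tau)+v)$, where
\[
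r=r_1+(\tau/T)^k\ge|\tau|^N,\qquad |v|=|p(\tau)-\varphi(\tau)|/r\le|\tau|^{-N}.
\]
This point lies in $\Omega$ by \eqref{eqn:region}. Therefore $\ell(I)\subset\Omega$.

\textbf{Step 3.} \emph{Joining the two scales.}
Put $\eta=T^{-1}R^{-1/k}$ and
\[
b_R(s)=s^k\,a\Bigl(s+\frac{\eta}{s}\Bigr)+\frac1R\,p\Bigl(\frac s\eta\Bigr).
\]
This is a polynomial curve of degree at most $k+\deg a$. Since $1/R=T^k\eta^k$ and $k>\deg p$, property (1) holds.

We prove (2) with $J=k+N$ and $s_1=\sigma_1/2$. Let $|s|\le s_1$ and $|v|\le|s|^J$, and write $s=\eta\tau$. Then $Rs^k=(\tau/T)^k$, and
\begin{equation}\label{eqn:twoscale}
R\,(b_R(s)+v)=(\tau/T)^k\,a(\eta\tau+1/\tau)+p(\tau)+Rv .
\end{equation}

Suppose first that $\tau\in I$. The first term on the right is a polynomial in $(\tau,\eta)$, and $|Rv|\le(\tau/T)^k|\eta\tau|^N$. So \eqref{eqn:twoscale} converges to $\ell(\tau)$ as $R\to\infty$, uniformly in $\tau$ and $v$. Since $\ell(I)$ is a compact subset of $\Omega$, the point \eqref{eqn:twoscale} lies in $\Omega$ for all large $R$.

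Suppose next that $|\tau|\ge T+1$. Put $\sigma=s+1/\tau$ and $r=(\tau/T)^k$. Since $s$ and $\tau$ have the same sign,
\[
0<|\sigma|=|s|+1/|\tau|\le\sigma_1 .
\]
The point \eqref{eqn:twoscale} equals $r(a(\sigma)+v')$, where $v'=(p(\tau)+Rv)/r$. By \eqref{eqn:dominate},
\[
r\ge|\tau|^N\ge|\sigma|^{-N},\qquad |v'|\le|\tau|^{-N}+|s|^N\le|\sigma|^N .
\]
So the point lies in $\Omega$ by \eqref{eqn:region}.
\end{proof}

\subsection{The bound on the degree}

\begin{prop}\label{prop:escape}
Let $\Omega$ be an accessible domain such that $C(\Omega)$ is nonempty and linked, and let $e\in C(\Omega)$. Then there is an integer $k\ge1$ with the following property. For every $y\in\ov\Omega$, there is a polynomial curve $\beta$ of degree $k$, with leading coefficient $e$, such that $\beta(0)=y$ and $\beta(t)\in\Omega$ for all $t>0$.
\end{prop}

\begin{proof}
We may assume $\Omega\ne\R^n$. We use the notation of \S\ref{sec:setup}. Call $\beta$ an \emph{escape curve} for $y$ if it is nonconstant, its leading coefficient is a positive multiple of $e$, $\beta(0)=y$, and $\beta(t)\in\Omega$ for $t>0$. It suffices to find $k_0$ such that every $y\in\ov\Omega$ has an escape curve of degree at most $k_0$. Indeed, a substitution $t\mapsto\lambda t^{k_0!/\deg\beta}$ with suitable $\lambda>0$ then gives the assertion for $k=k_0!$.

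Suppose that there is no such $k_0$. Choose $y_j\in\ov\Omega$ having no escape curve of degree at most $j$. Let $R_j$ and $h_j$ be as in Definition \ref{defn:accessible} for $y_j$. We pass to subsequences freely.

\textbf{Step 1.} \emph{The local pieces.} There are two cases.

\emph{Case 1: the $R_j$ are bounded.} Replace $(R_j,h_j)$ by $(1,R_jh_j)$. The curves $h_j$ still have bounded coefficients, and $h_j(t)+v\in\Omega$ for $0<t\le1$ and $|v|\le ct^d$. We may assume that $h_j$ converges to a curve $h$. Then $h(t)\in\Omega$ for $0<t\le1$. In this case, put $O=\Omega$ and $m=0$.

\emph{Case 2: $R_j\to\infty$.} Put $O=C(\Omega)$. We may again assume that $h_j$ converges to a curve $h$. Fix $t\in(0,1]$, and let $W$ be the ball of radius $ct^d/2$ about $h(t)$. Then $R_jW\subset\Omega$ for large $j$. The set of $r>0$ with $rW\subset\Omega$ is semialgebraic and unbounded, so it contains all large $r$. Since $\Omega\ne\R^n$, this forces $h(t)\ne0$. Hence $h(t)\in O$.

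Choose a chain of links $a_1,\ldots,a_m$, with $m\ge0$, from the component of $O$ containing $h((0,1])$ to the component containing $D$. For $1\le i\le m$, Lemma \ref{lem:crossing} with $R=R_j$ gives curves $b_{i,j}$ converging to $b_i(s)=s^{k_i}a_i(s)$. As $k_i$ is even, $b_i$ is a link between the same components as $a_i$.

In both cases, put $b_{0,j}=h_j$ and $b_0=h$. There are then an integer $J\ge1$ and a number $s_1\in(0,1/2)$ such that, for all large $j$ and $0\le i\le m$,
\begin{equation}\label{eqn:local}
R_j\,(b_{i,j}(s)+v)\in\Omega\quad\text{whenever } |s|\le s_1,\ \ |v|\le|s|^J,
\end{equation}
provided that $s>0$ if $i=0$.

\textbf{Step 2.} \emph{Gluing.}
Let $p$ be the curve given by Lemma \ref{lem:steer} for $O$, the curves $b_0,\ldots,b_m$, and $J$. The lemma applies by \eqref{eqn:tail}. Let $q_j$ be the unique polynomial curve of degree less than $(m+1)(J+1)$ such that
\[
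q_j(i+s)\equiv b_{i,j}(s)-b_i(s)\pmod{s^{J+1}}\qquad\text{for }0\le i\le m .
\]
Then $q_j\to0$. Put $p_j=p+q_j$. This curve has the same leading term as $p$, and $R_jp_j(0)=y_j$.

\textbf{Step 3.} \emph{For large $j$, we have $R_jp_j(t)\in\Omega$ for all $t>0$.}

The polynomial $p_j(i+s)-b_{i,j}(s)$ is divisible by $s^{J+1}$, and its degree and coefficients are bounded independently of $j$. So there is $s_2\in(0,s_1]$, independent of $j$, such that its norm is at most $|s|^J$ for $|s|\le s_2$. By \eqref{eqn:local}, the assertion holds for those $t>0$ within distance $s_2$ of $\{0,\ldots,m\}$.

Next, the curves $p_j$ have bounded coefficients and a common leading term, whose coefficient lies in $D$. So there is $T$ such that $p_j(t)\in x_0+D$ for all $j$ and all $t\ge T$. By \eqref{eqn:tail}, the assertion holds for $t\ge T$.

The remaining values of $t$ lie in a compact set that $p$ maps into $O$. For large $j$, the curves $p_j$ map it into a fixed compact subset $E$ of $O$. In Case 1, we have $R_j=1$ and $E\subset\Omega$. In Case 2, we have $R_jE\subset\Omega$ for large $j$. This proves Step 3.

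Thus $R_jp_j$ is an escape curve for $y_j$ of degree $\deg p$, for all large $j$. This contradicts the choice of $y_j$.
\end{proof}

\section{The main results}\label{sec:main}

We first combine Proposition \ref{prop:escape} with the moving lemma. We then verify the hypotheses for each of the three remaining classes.

\subsection{Accessible domains}

\begin{thm}\label{thm:accessible}
Let $\Omega$ be an accessible domain such that $C(\Omega)$ is nonempty and linked. Then every semialgebraic set $S$ with $\Omega\subset S\subset\ov\Omega$ is a polynomial image.
\end{thm}

\begin{proof}
Let $e$ and $k$ be as in Proposition \ref{prop:escape}. For $a=(a_0,\ldots,a_{k-1})\in(\R^n)^k$, put
\[
F(a,t)=a_0+a_1t+\cdots+a_{k-1}t^{k-1}+e\,t^k .
\]
Let $A$ be the set of $a$ such that $a_0\in S$ and $F(a,t)\in\Omega$ for all $t>0$. It is semialgebraic, and $F(A\times\{0\})=S$ by Proposition \ref{prop:escape}.

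For $t\ge1$, we have $|t^{-k}F(a,t)-e|\le t^{-1}\sum_i|a_i|$. Put $L(a)=c'(1+|a|^2)$, with a large constant $c'\ge r_0$. In the notation of \S\ref{sec:setup}, we then have $F(a,t)\in t^kW_e\subset\Omega$ for all $a$ and all $t\ge L(a)$. Theorem \ref{thm:moving} gives a polynomial map with image $S$.
\end{proof}

\subsection{Domains transverse at infinity}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The condition is necessary by Theorem \ref{thm:FU}. Suppose that $S_\infty=\Omega_\infty$ is nonempty and connected. We check the hypotheses of Theorem \ref{thm:accessible}.

Put $d_i=\deg g_i$ and $g_{i,r}(x)=r^{-d_i}g_i(rx)$. As $r\to\infty$, this polynomial converges to $g_{i,\infty}:=G_i$. Put
\[
U=\{G_1>0,\ldots,G_l>0\},\qquad \Sigma=\{u\mid |u|=1,\ G_i(u)\ge0\text{ for all }i\}.
\]
For $u\in\Sigma$, let $I(u)$ be the set of $i$ with $G_i(u)=0$. As $y\in\ov\Omega$ tends to infinity, all limit points of $y/|y|$ lie in $\Sigma$.

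\textbf{Step 1.} \emph{$\Omega$ is accessible.}
Let $u\in\Sigma$. By transversality, there is a unit vector $v$ with $dG_i(u)v>0$ for $i\in I(u)$. Choose $\eps,\kappa\in(0,1)$ and $r_1\ge1$ such that, whenever $r_1\le r\le\infty$, $|x-u|\le3\eps$ and $|v'-v|\le\kappa$, we have
\[
dg_{i,r}(x)v'>0\ \text{ for }i\in I(u),\qquad g_{i,r}(x)>0\ \text{ for }i\notin I(u).
\]
We claim that, if $r_1\le r<\infty$, $|x-u|<\eps$ and $rx\in\ov\Omega$, then
\begin{equation}\label{eqn:cone}
r\,(x+tv')\in\Omega\quad\text{whenever }0<t\le\eps,\ \ |v'-v|\le\kappa .
\end{equation}

Let $W_x$ be the set of these points. It is connected, and all $g_i$ are positive on it by the choice of the constants. If $rx\in\Omega$, then $W_x\cup\{rx\}$ is connected as well, so $W_x\subset\Omega$. In general, choose $x'$ near $x$ with $rx'\in\Omega$. The set $W_x$ has nonempty interior, so it meets its small translate $W_{x'}\subset\Omega$. This proves \eqref{eqn:cone}.

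Finitely many of the balls $\{|x-u|<\eps\}$ cover $\Sigma$. If $y\in\ov\Omega$ is large, then $y/|y|$ lies in one of them. By \eqref{eqn:cone}, the condition of Definition \ref{defn:accessible} holds at $y$ with
\[
R=2|y|,\qquad h(t)=\tfrac12\bigl(y/|y|+\eps tv\bigr),\qquad c=\tfrac12\eps\kappa,\qquad d=1 .
\]
Only finitely many values of $c$ occur. The points $y$ in a bounded set are covered by Theorem \ref{thm:PP}.

\textbf{Step 2.} \emph{$C:=C(\Omega)$ is a union of components of $U$, and $[\ov C]=\Omega_\infty$.}
Each $G_i$ is nonnegative on the open set $C$. A zero of $G_i$ in $C$ would be a local minimum, which transversality excludes. So $C\subset U$.

Let $W$ be an open ball whose closure lies in $U$. For large $r_2$, all $g_i$ are positive on the connected set $\bigcup_{r\ge r_2}rW$. This set is therefore contained in $\Omega$ or disjoint from it. It follows that $C$ is open and closed in $U$. It also follows that a point $x\in U$ lies in $C$ as soon as $rx\in\Omega$ for arbitrarily large $r$.

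Clearly $[\ov C]\subset\Omega_\infty$. Conversely, suppose that $y_j\in\Omega$, $|y_j|\to\infty$ and $y_j/|y_j|\to u$. Then $u\in\Sigma$. Take $v$ and $\eps$ as in Step 1, and fix $t\in(0,\eps]$. We have $u+tv\in U$, and \eqref{eqn:cone} gives $|y_j|(u+tv)\in\Omega$ for large $j$. So $u+tv\in C$, and hence $u\in\ov C$. In particular, $C$ is nonempty.

\textbf{Step 3.} \emph{$C$ is linked.}
The connected set $\Omega_\infty$ is the union of the finitely many closed sets $[\ov{C'}]$, where $C'$ runs over the components of $C$. It is thus enough to find a link between distinct components $C_1,C_2$ for which $[\ov{C_1}]$ and $[\ov{C_2}]$ meet.

Choose a unit vector $u\in\ov{C_1}$ such that $u$ or $-u$ lies in $\ov{C_2}$. The $G_i$ with $i\in I(u)$ are part of a system of analytic coordinates centered at $u$. In a small coordinate cube, $U$ is the connected set on which these coordinates are positive. This set lies in $C_1$. So $u\notin\ov{C_2}$, and hence $-u\in\ov{C_2}$. In a small cube, $-U$ is then the connected set on which $(-1)^{d_i}G_i>0$ for $i\in I(u)$, and this set lies in $-C_2$.

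Let $\alpha$ be the analytic germ with $G_i(\alpha(s))=s^{d_i}$ for $i\in I(u)$, and with the other coordinates zero. Then $\alpha(s)\in C_1$ for small $s>0$, and $-\alpha(s)\in C_2$ for small $s<0$. Lemma \ref{lem:link}, with the boundary form $G_1\cdots G_l$, gives the required link.
\end{proof}

\subsection{Domains conical at infinity}

\begin{proof}[Proof of Theorem \ref{thm:conical}]
Let $\Gamma$ be an open cone and $B$ a closed ball centered at $0$ such that $\Omega\setminus B=\Gamma\setminus B$. If $\Gamma$ is empty, then $S$ is bounded and is not a point, so both conditions fail. Suppose that $\Gamma$ is nonempty. Then $C(\Omega)=\Gamma$ and $S_\infty=[\ov\Gamma]$. By Proposition \ref{prop:linked}, we must show that $S$ is a polynomial image if and only if $\Gamma$ is linked.

$(\Leftarrow)$ Apply Theorem \ref{thm:PP} to $O=\Gamma\cap\{1/2<|x|<2\}$. If $y\in\ov\Omega$ is large, then $y/|y|\in\ov O$ and $|y|\,O\subset\Omega$. Let $h$ be the curve that the theorem provides for $y/|y|$. Then $R=2|y|$ and the curve $h/2$ satisfy Definition \ref{defn:accessible}, with constants independent of $y$. So $\Omega$ is accessible, and Theorem \ref{thm:accessible} applies.

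$(\Rightarrow)$ Let $G$ be a boundary form of $\Gamma$. By Hironaka's theorem \cite{Hi}, there are a smooth projective $\R$-variety $X\subset\mathbb P^N$ and a birational morphism $\pi:X\to\mathbb P^{n-1}$ such that $\pi$ is an isomorphism over $\{G\ne0\}$ and $\pi^{-1}\{G=0\}$ is a strict normal crossing divisor. Represent $\pi^{-1}$ by forms without a common factor, and multiply them by $G$. We obtain a homogeneous polynomial map $\Psi:\R^n\to\R^{N+1}$ of positive degree. It vanishes exactly on $\{G=0\}$, and $[\Psi(x)]=\pi^{-1}[x]$ elsewhere.

Let $\Gamma_1,\ldots,\Gamma_m$ be the components of $\Gamma$. Put $\Gamma_i^\circ=\Gamma_i\cap\{G\ne0\}$, and let $X_i$ be the closure of $\pi^{-1}[\Gamma_i^\circ]$ in $X(\R)$. Outside the bounded set $\Psi(B)$, the set $\Psi(S)$ coincides with the cone $\bigcup_i\Psi(\Gamma_i^\circ)$. Hence
\[
\Psi(S)_\infty=X_1\cup\cdots\cup X_m .
\]
Since $\Psi(S)$ is an unbounded polynomial image, this union is connected by Theorem \ref{thm:FU}. It remains to find a link from $\Gamma_i$ to $\Gamma_j$ when $X_i$ and $X_j$ have a common point $x$.

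Choose a small analytic coordinate cube centered at $x$, in which $\pi^{-1}\{G=0\}$ is contained in the coordinate hyperplanes. Lift $\pi$ on this cube to an analytic map $\widetilde\pi$ into the unit sphere. Then $G\circ\widetilde\pi$ has no zero on any open orthant of the cube. Since $x\in X_i$, there are an open orthant $O_i$ and a sign $\epsilon_i$ with $\epsilon_i\widetilde\pi(O_i)\subset\Gamma_i$. Choose $O_j$ and $\epsilon_j$ in the same way.

There is a curve in the cube, each of whose coordinates is $\pm s$ or $\pm s^2$, that lies in $O_i$ for small $s<0$ and in $O_j$ for small $s>0$. Applying Lemma \ref{lem:link} to its image under $\widetilde\pi$, we get the link.
\end{proof}

\begin{exm}\label{exm:triangles}
Let $\Omega\subset\R^3$ be the union of the open unit ball and the two cones
\[
\Gamma_\pm=\{0<x<z,\ \ x<\pm y<2x\}.
\]
It is a domain, and $\Omega_\infty$ is connected, being the union of two triangles with a common vertex. The ratio $y/x$ lies in $(1,2)$ on $\Gamma_+$ and in $(-2,-1)$ on $\Gamma_-$. Along a polynomial curve, this ratio is a rational function of the parameter, so it cannot jump between these intervals. Hence there is no link from $\Gamma_+$ to $\Gamma_-$, and $\Omega$ is not a polynomial image.
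\end{exm}

\subsection{Complements of convex sets}

\begin{proof}[Proof of Theorem \ref{thm:complement}]
The condition is clearly necessary. Let $K$ be convex and semialgebraic, and suppose that $S=\R^n\setminus K$ is nonempty and connected. We may assume that $K$ is nonempty. Put $\Omega=\R^n\setminus\ov K$.

By the separation theorem, each point $y$ outside the interior of $K$ lies on the boundary of an open half-space contained in $\Omega$. Hence $\Omega\subset S\subset\ov\Omega$. Let $v$ be the inner unit normal of this half-space. The condition of Definition \ref{defn:accessible} holds at $y$ with
\[
R=2\max\{1,|y|\},\qquad h(t)=y/R+tv/2,\qquad c=1/4,\qquad d=1 .
\]

We show that $\Omega$ is connected. It is a union of open half-spaces. If two of them lie in different components, then they have opposite normals, and every other one is parallel to them, since it cannot meet both. In that case, $\ov K=\lambda^{-1}([a,b])$ for a nonzero linear form $\lambda$ and real numbers $a\le b$. As $K$ contains the relative interior of $\ov K$, it contains the hyperplane $\{\lambda=(a+b)/2\}$. This disconnects $S$, a contradiction. So $\Omega$ is an accessible domain.

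Finally, $C(\Omega)$ is the union of the half-spaces $\{\lambda>0\}$, where $\lambda$ runs over the nonzero linear forms bounded above on $K$. Indeed, these half-spaces lie in $C(\Omega)$. If a vector $u$ lies in none of them, then $x+ru\in\ov K$ for all $x\in K$ and $r\ge0$, so $u\notin C(\Omega)$. Any two of these half-spaces either meet or are opposite, and in the latter case a line through the origin gives a link. Thus $C(\Omega)$ is nonempty and linked, and Theorem \ref{thm:accessible} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Ergeb. Math. Grenzgeb. (3) \textbf{36}, Springer, 1998.

\bibitem{Fe1} J. F. Fernando, \emph{On the one dimensional polynomial and regular images of $\R^n$}, J. Pure Appl. Algebra \textbf{218} (2014); arXiv:1212.1812.

\bibitem{Fe2} J. F. Fernando, \emph{On Nash images of Euclidean spaces}, Adv. Math. \textbf{331} (2018); arXiv:1503.05706.

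\bibitem{FG} J. F. Fernando and J. M. Gamboa, \emph{Polynomial images of $\R^n$}, J. Pure Appl. Algebra \textbf{179} (2003), 241--254.

\bibitem{FGU} J. F. Fernando, J. M. Gamboa and C. Ueno, \emph{Unbounded convex polyhedra as polynomial images of Euclidean spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 509--565; arXiv:2401.12558.

\bibitem{FU1} J. F. Fernando and C. Ueno, \emph{On the set of points at infinity of a polynomial image of $\R^n$}, Discrete Comput. Geom. \textbf{52} (2014); arXiv:1212.1811.

\bibitem{FU2} J. F. Fernando and C. Ueno, \emph{On complements of convex polyhedra as polynomial images of $\R^n$}, Discrete Comput. Geom. \textbf{62} (2019).

\bibitem{FU3} J. F. Fernando and C. Ueno, \emph{On polynomial images of a closed ball}, J. Math. Soc. Japan \textbf{75} (2023); arXiv:2401.12579.

\bibitem{Ga} J. M. Gamboa, \emph{Algebraic images of the real plane}, Reelle algebraische Geometrie, Oberwolfach, 1990.

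\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

\bibitem{Mo} T. S. Motzkin, \emph{The real solution set of a system of algebraic inequalities is the projection of a hypersurface in one more dimension}, in: Inequalities II, Academic Press, 1970.

\bibitem{PP} W. Paw\l ucki and W. Ple\'sniak, \emph{Markov's inequality and $C^\infty$ functions on sets with polynomial cusps}, Math. Ann. \textbf{275} (1986), 467--480.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
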